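\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Quaternionic bundles and stable rationality]{Stable rationality of
moduli spaces of quaternionic bundles on real curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $C$ be a smooth projective real curve of positive genus with a real point
$o$. We study the moduli space of semistable quaternionic vector bundles on $C$
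of arbitrary fixed rank and determinant, framed at $o$. We prove that it is
stably rational over $\R$ if and only if $C(\R)$ is connected and the degree is
even. This is deduced from a criterion valid for a quaternion algebra over any
field of characteristic zero. We then turn to the real threefolds
$x^2+y^2+z^2=u\,p(u)$ of Colliot-Th\'el\`ene and Pirutka, where $p$ is a positive
separable polynomial of degree $2g$. For every such $p$, the $n$-th symmetric
power of the threefold is shown to be stably rational over $\R$ for all
$n\geq g$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. Let $C$ be a smooth projective
geometrically connected curve over $k$ of genus $g\geq 1$, with a point
$o\in C(k)$. Fix a quaternion algebra $H$ over $k$, and let $Q$ be its conic. An
$H$--bundle of rank $n$ is a locally free right $H\otimes\cO_C$--module of rank
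$n$. When $k=\R$ and $H$ is Hamilton's algebra, it amounts to a
\emph{quaternionic} bundle: a holomorphic vector bundle of rank $2n$ on
$C({\mathbb C})$, with an anti-holomorphic, fiberwise antilinear lift of the
conjugation whose square is $-1$ (see \cite{BHH}).

For a line bundle $L$ on $C$, let $M(n,L)$ be the moduli space of semistable
$H$--bundles of rank $n$ and determinant $L$, with a trivialization of the fiber
at $o$. A variety over $k$ is \emph{stably rational} if its product with some
affine space is birational over $k$ to an affine space. Our main result decides
when $M(n,L)$ is stably rational over the real numbers.

\begin{theorem}\label{th-1}
Let $k=\R$, and let $H$ be Hamilton's algebra. For every $C$, $n$ and $L$, the
conditions below are equivalent:
\begin{enumerate}
\item $M(n,L)$ is stably rational over $\R$.

\item $C(\R)$ is connected, and the degree of $L$ is even.
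\end{enumerate}
\end{theorem}

The two implications are Proposition \ref{pr-real} and Proposition
\ref{pr-converse}.

Return to arbitrary $k$ and $H$. Call a finite morphism
$\pi:C\longrightarrow\PP^1$ \emph{admissible} if $H$ is split by the function
field of every irreducible component of $C\times_{\PP^1}C$ other than the
diagonal. The positive part of Theorem \ref{th-1} comes from the next criterion.

\begin{theorem}\label{th-2}
If $C$ has an admissible morphism to $\PP^1$, then $M(n,L)$ is stably rational
over $k$ for every $n$ and every $L$ of even degree.
\end{theorem}

This is Theorem \ref{th-crit}. When the determinant is allowed to vary, the
moduli space is stably birational to the Jacobian of $C$ (Corollary
\ref{cor-jac}).

Let $p\in\R[u]$ be a separable polynomial of degree $2g\geq 2$ which is positive
on $\R$, and let $X_p$ be the threefold
\begin{equation}\label{e-Xp}
x^2+y^2+z^2\,=\,u\,p(u)\, .
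\end{equation}
It is rational over $\mathbb C$, and its real locus is connected. In Section
\ref{sec-sym} we identify its $g$-th symmetric power, birationally, with one of
the above moduli spaces. This leads to the following statement (see Theorem
\ref{th-sym}).

\begin{theorem}\label{th-3}
For every $p$ as above and every $n\geq g$, the variety $\Sym^n(X_p)$ is stably
rational over $\R$.
\end{theorem}

For ordinary vector bundles of coprime rank and degree, the rationality of the
moduli spaces with fixed determinant is due to King and Schofield \cite{KS}.
Bundles with extra structure are treated in \cite{Ho}, and the coprime case over
$\R$ in \cite{MS}. On a curve with a real point, a quaternionic bundle has even
rank and even degree, and these results do not apply to it.

The threefolds \eqref{e-Xp} were introduced by Colliot-Th\'el\`ene and Pirutka
\cite{CP}. They proved universal $CH_0$--triviality for several families of
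polynomials $p$, and asked about stable rationality. Benoist and Pirutka
\cite{BP} showed that in each degree both properties can fail over the real
Puiseux series. For $g=1$, Theorem \ref{th-3} applies to $X_p$ itself. For
$g\geq 2$ we do not decide whether $X_p$ is stably rational.

A word on the method. We build one auxiliary variety with two fibrations having
rational generic fibers. One of these fibers is an intersection of quadrics,
which is rational because it contains a large linear space. This strategy goes
back to Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS}.
Here the number of quadrics is not bounded, and the linear space consists of
sections of an isotropic subbundle.

\section{Framed quaternionic bundles}\label{sec-framed}

The reduced norm of $H$ is denoted by $N$. For a field $K\supset k$, let
$N(K)\subset K^*$ be the group of reduced norms of invertible elements of $H_K$.
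We use the following standard facts (see \cite[Chapters 1, 2 and 4]{GS}):
\begin{itemize}
\item the quadratic form $N$ is isotropic over $K$ if and only if $K$ splits $H$;

\item if a finite extension $K'/K$ splits $H$, then every norm from $K'^*$ lies
in $N(K)$; and

\item if an extension $K'/K$ of odd degree splits $H$, then $K$ splits $H$.
\end{itemize}
We write $R_{B/K}$ for the Weil restriction along a finite \'etale
$K$--algebra $B$.

Every line bundle on $C$ will be given a trivialization at $o$. For $\cO(mo)$ we
use $t^{-m}$, where $t$ is a fixed uniformizer at $o$. Thus a section of a twist
of a vector bundle has a \emph{value at $o$} in the fiber of that bundle.

\begin{definition}
An \emph{$H$--bundle of rank $n$} is a right $H\otimes\cO_C$--module $\cE$ which
is locally free of rank $4n$ over $\cO_C$. A \emph{framing} of $\cE$ is an
isomorphism of $H$--modules $H^n\longrightarrow\cE_o$.
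\end{definition}

Projective modules over an Azumaya algebra over a local ring are determined by
their rank. So $\cE$ is locally free of rank $n$ over $H\otimes\cO_C$, and it has
a framing. The reduced norms of its transition matrices define a line bundle
$\det\cE$. Over an algebraic closure $\overline k$, a splitting of $H$ gives
$$
\cE\,=\,{\mathcal H}om(\cO^{\oplus 2},E)\, ,\qquad \det\cE\,=\,\det E\, ,
$$
for a vector bundle $E$ of rank $2n$. We call $\cE$ \emph{semistable} if $E$ is
so.

If $\cE$ is framed and $\det\cE$ is isomorphic to $L$, then exactly one
isomorphism $\det\cE\longrightarrow L$ respects the trivializations at $o$. We
always use this one. In particular, for $n=1$ the reduced norm gives a quadratic
form
$$
N_\cE\,:\,\cE\,\longrightarrow\,L\, .
$$
Locally it is $N$ multiplied by a unit, so it is nondegenerate. On the framed
fiber at $o$ it equals $N$.

Let $M(n,L)$ be the stack of framed semistable $H$--bundles of rank $n$ and
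determinant $L$. Over $\overline k$, it is an ${\rm SL}_{2n}$--torsor over the
stack of semistable vector bundles $E$ of rank $2n$ with an isomorphism
$\det E\simeq L$. The latter stack is nonempty, smooth, irreducible and of finite
type, of dimension $(4n^2-1)(g-1)$. An endomorphism of a semistable bundle $E$
vanishing at $o$ factors through $E(-o)$, and hence is zero. So the objects of
$M(n,L)$ have no automorphisms. Therefore, $M(n,L)$ is a smooth geometrically
irreducible algebraic space of dimension $(4n^2-1)g$, carrying a universal family.
It has a dense open subset which is a variety, and birational statements refer to
this variety.

Let $A$ be a line bundle on $C$ of sufficiently large degree. Put
$$
L'\,=\,L\otimes A^{2n}\, ,\qquad d\,=\,\deg L'\, .
$$
Let $P$ be the affine space of sections of $L'$ with value $1$ at $o$. Let $Y$ be
the space of pairs $(\cE,\sigma)$, where $\cE\in M(n,L)$ and
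$$
\sigma\,:\,(H\otimes\cO_C)^n\,\longrightarrow\,\cE\otimes A
$$
is an $H$--linear homomorphism whose value at $o$ is the framing. Define
\begin{equation}\label{e-nu}
\nu\,:\,Y\,\longrightarrow\,P\, ,\qquad (\cE,\sigma)\,\longmapsto\,\det\sigma\, .
\end{equation}
Let $Q_n$ be the variety of two-dimensional quotients of the left $H$--module
$H^n$. It is a Severi--Brauer variety of dimension $2n-1$ with the same Brauer
class as $H$, and $Q_1\simeq Q$.

The next lemma is the description of bundles by matrix divisors (compare
\cite{BGL}).

\begin{lemma}\label{le-Y}
The projection $Y\longrightarrow M(n,L)$ is a bundle of affine spaces, and the
morphism $\nu$ is flat.

Let $K\supset k$ be a field, and let $h\in P(K)$ have reduced divisor
${\rm Spec}\,B$. Then $\nu^{-1}(h)$ is an open subset, possibly empty, of
$R_{B/K}((Q_n)_B)$.
\end{lemma}

\begin{proof}
As $\deg A$ is large, semistability gives $H^1(C,\cE\otimes A(-o))=0$ for every
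$\cE\in M(n,L)$. This proves the first assertion.

Let $G$ be the Quot scheme of left $H\otimes\cO_C$--submodules
${\mathcal J}\subset(H\otimes\cO_C)^n$ whose quotient is a torsion sheaf of degree
$2d$. The determinant of the inclusion defines a morphism
$$
\delta\,:\,G\,\longrightarrow\,\Sym^d(C)\, .
$$
Over $\overline k$, the scheme $G$ parametrizes the subsheaves of colength $d$ of
$\cO^{\oplus 2n}$. It is smooth of pure dimension $2nd$. A subsheaf lying over
$y_1+\cdots+y_d$ is reached from $\cO^{\oplus 2n}$ by elementary modifications at
$y_1,\ldots,y_d$ in turn, and each of them is chosen in a $\PP^{2n-1}$. So the
fibers of $\delta$ have dimension at most $(2n-1)d$. Since both the source and
the target are smooth, $\delta$ is flat. Its fiber over a reduced divisor
${\rm Spec}\,B$ is $R_{B/K}((Q_n)_B)$.

Regard $P$ as a subvariety of $\Sym^d(C)$. The image of the dual of $\sigma$ is a
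point of $\delta^{-1}(P)$. Conversely, a point $\mathcal J$ of $\delta^{-1}(P)$
determines $\cE={\mathcal J}^\vee\otimes A^{-1}$, the homomorphism $\sigma$, and
the framing $\sigma(o)$; here duals are taken over $H\otimes\cO_C$. These
constructions work in families. They identify $Y$ with the open subset of
$\delta^{-1}(P)$ where $\cE$ is semistable, and they identify $\nu$ with the
restriction of $\delta$.
\end{proof}

Let $S(L')\subset\Sym^d(C\times Q)$ be the variety of cycles whose image in $C$
is a reduced member of the linear system $|L'|$.

\begin{proposition}\label{pr-rank}
For $A$ of sufficiently large degree, $M(n,L)$ is stably birational to
$S(L\otimes A^{2n})$. Consequently, $M(n,L)$ is stably birational to $M(1,L)$.
\end{proposition}

\begin{proof}
Let $K=k(P)$, and let ${\rm Spec}\,B$ be the generic member of $|L'|$, which is
reduced. By Lemma \ref{le-Y}, the space $Y$ is stably birational to $M(n,L)$, and
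its function field is that of $R_{B/K}((Q_n)_B)$. The function field of $S(L')$
is that of $R_{B/K}(Q_B)$.

Each of $Q$ and $Q_n$ is split by the function field of the other. Hence
$Q\times\PP^{2n-1}$ and $Q_n\times\PP^1$ are both birational to $Q\times Q_n$.
Weil restriction preserves products, dense open immersions and affine spaces, so
the first assertion follows. For the second, apply the first in rank one, with
$A^n$ in place of $A$.
\end{proof}

\section{Isotropic sections of a quadratic bundle}

In this section we work on $C_F$, where $F\supset k$ is any field. Let $\cV$ be a
vector bundle of rank eight with a nondegenerate quadratic form
$\Phi:\cV\longrightarrow L$. Write $b(s,s')=\Phi(s+s')-\Phi(s)-\Phi(s')$.

\begin{proposition}\label{pr-iso}
Let $\Lambda\subset\cV$ be a subbundle of rank four on which $\Phi$ vanishes. Let
$e\in\cV_o$ satisfy $\Phi(e)=0$ and $e\notin\Lambda_o$. Then for all large $m$,
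the scheme
$$
\{s\in H^0(\cV(mo))\ \mid\ s(o)=e\, ,\ \Phi(s)=0\}
$$
has a nonempty open subset which is a rational variety over $F$.
\end{proposition}

\begin{proof}
The map $s\longmapsto\overline s:=b(s,\cdot)\vert_\Lambda$ gives an exact sequence
$$
0\,\longrightarrow\,\Lambda\,\longrightarrow\,\cV\,\longrightarrow\,
\Lambda^*\otimes L\,\longrightarrow\,0\, .
$$
The hypothesis on $e$ says that $\overline e\neq 0$. Take $m$ so large that
\begin{equation}\label{e-van}
H^1(\Lambda((m-1)o))\,=\,0\, ,\qquad
H^1(\Lambda^*\otimes L((m-1)o-y))\,=\,0
\end{equation}
for all geometric points $y$ of $C_F$. Let $W$ be the affine space of sections of
$\cV(mo)$ with value $e$ at $o$. Let $\overline W$ be the affine space of sections
of $\Lambda^*\otimes L(mo)$ with value $\overline e$ at $o$. By \eqref{e-van},
both are nonempty, the map $W\longrightarrow\overline W$ is surjective, and its
fibers are cosets of
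$$
I\,:=\,H^0(\Lambda((m-1)o))\, .
$$
Moreover, $\dim\overline W=4m+c_1$, where $c_1$ does not depend on $m$.

Each $\overline s\in\overline W$ defines a linear map
$$
\mu_{\overline s}\,:\,I\,\longrightarrow\,H^0(L((2m-1)o))\, .
$$
We claim that for large $m$ this map is surjective for general $\overline s$. To
prove the claim we may assume that $F$ is algebraically closed.

By \eqref{e-van}, vanishing at a point $y\neq o$ imposes four independent
conditions on $\overline W$. Hence a general $\overline s$ vanishes nowhere, and
it gives an exact sequence of vector bundles
$$
0\,\longrightarrow\,{\mathcal K}\,\longrightarrow\,\Lambda\,
\stackrel{\overline s}{\longrightarrow}\,L(mo)\,\longrightarrow\,0\, .
$$
Suppose that $\mu_{\overline s}$ is not surjective. Then
$H^1({\mathcal K}((m-1)o))\neq 0$. Serre duality produces an injective
homomorphism of sheaves
$$
\omega_C^{-1}((m-1)o)\,\longrightarrow\,{\mathcal K}^*\,=\,
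\Lambda^*/L^{-1}(-mo)\, .
$$
Let ${\mathcal G}\subset\Lambda^*$ be the inverse image of this subsheaf. It has
rank two and degree
$$
(m+1-2g)+(-m-\deg L)\,=\,1-2g-\deg L\, ,
$$
and $\overline s\in H^0({\mathcal G}\otimes L(mo))$.

The subsheaves of $\Lambda^*$ of this rank and degree are parametrized by a
projective Quot scheme which does not depend on $m$. For large $m$, all of them
satisfy $H^1({\mathcal G}\otimes L(mo))=0$. By Riemann--Roch, the sections
$\overline s$ under consideration therefore lie in a constructible set of
dimension at most $2m+c_2$, with $c_2$ independent of $m$. For large $m$ this is
less than $4m+c_1$. The claim is proved.

Let $\overline W_0\subset\overline W$ be the nonempty open subset where
$\mu_{\overline s}$ is surjective. Choose an affine-linear section $\iota$ of
$W\longrightarrow\overline W$, defined over $F$. Every $s\in W$ is uniquely of the
form $\iota(\overline s)+\lambda$ with $\lambda\in I$. Since $\Phi(\lambda)=0$,
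the equation $\Phi(s)=0$ becomes
$$
\mu_{\overline s}(\lambda)\,=\,-\Phi(\iota(\overline s))\, .
$$
The right-hand side lies in $H^0(L((2m-1)o))$, because $\Phi(e)=0$. Over
$\overline W_0$ this is a surjective system of linear equations in $\lambda$. Its
solutions form a bundle of affine spaces over $\overline W_0$, which is the
required open subset.
\end{proof}

\section{Admissible morphisms and stable rationality}

\begin{definition}
A finite morphism $\pi:C\longrightarrow\PP^1$ is \emph{admissible} if the function
field of every non-diagonal irreducible component of $C\times_{\PP^1}C$ splits
$H$.

A divisor on $C$ is \emph{$H$--even} if the residue field of every point occurring
in it with odd coefficient splits $H$.
\end{definition}

An admissible morphism remains admissible after any extension of $k$. The
$H$--even divisors form a group.

\begin{lemma}\label{le-even}
Let $\sigma$ be a rational section of an $H$--bundle $\cE$ of rank one, with
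$N_\cE(\sigma)\neq 0$. Then the divisor of $N_\cE(\sigma)$ is $H$--even.

Conversely, if $D$ is $H$--even, then $\cO(D)$ is the determinant of an
$H$--bundle of rank one.
\end{lemma}

\begin{proof}
Let $y$ be a closed point whose residue field does not split $H$, and let $t_y$ be
a uniformizer at $y$. Write $\sigma=t_y^r\sigma'$ with $\sigma'$ regular and
nonzero at $y$. The norm form of the fiber at $y$ is anisotropic. So
$N_\cE(\sigma)$ has order $2r$ at $y$.

For the converse, write $D=2D'-(y_1+\cdots+y_r)$, where the $y_i$ are distinct
points whose residue fields split $H$. Choose a two-dimensional right ideal in
each $H_{k(y_i)}$. The sections of $H\otimes\cO_C$ taking values in these ideals
form an $H$--bundle with determinant $\cO(-\sum y_i)$. Its twist by $\cO(D')$ has
determinant $\cO(D)$.
\end{proof}

\begin{lemma}\label{le-norm}
Assume that there is an admissible morphism $\pi:C\longrightarrow\PP^1$.
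\begin{enumerate}
\item Every divisor of even degree on $C$ is linearly equivalent to an $H$--even
divisor.

\item If $h\in k(C)^*$ has $H$--even divisor and $h(o)=1$, then $h\in N(k(C))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the normalization of the union of the non-diagonal components of
$C\times_{\PP^1}C$, with projections $p_1$ and $p_2$ to $C$. The conic $Q$ has a
point over the function field of each component of $\Gamma$. As $Q$ is proper,
every closed point of $\Gamma$ splits $H$.

It follows that $p_{2*}$ of any divisor is $H$--even. Indeed, a point $y'$ of
$\Gamma$ is sent to $[k(y'):k(y)]\,y$, where $y=p_2(y')$, and if this degree is
odd, then $k(y)$ splits $H$. For a divisor $D$ on $C$ we have
$$
\pi^*\pi_*D\,=\,D+p_{2*}p_1^*D\, .
$$
If $\deg D$ is even, then $\pi_*D$ is linearly equivalent to twice a divisor on
$\PP^1$. This proves (1).

To prove (2), let $z\in K:=k(C)$ be the function defining $\pi$, and put
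$h_1={\rm Nm}_{K/k(z)}(h)$. We have $K\otimes_{k(z)}K=K\times B$, where $B$ is the
product of the function fields of the components of $\Gamma$. Regard $B$ as a
$K$--algebra through $p_2$. Then
$$
h_1\,=\,h\cdot{\rm Nm}_{B/K}(p_1^*h)
$$
in $K$. Every factor of $B$ splits $H$, so $h_1/h\in N(K)$.

Comparing divisors on the affine line, we get
$$
h_1\,=\,c\prod_{z(y)\neq\infty}
{\rm Nm}_{k(y)(z)/k(z)}\bigl(z-z(y)\bigr)^{{\rm ord}_y(h)}
$$
with $c\in k^*$, where $y$ runs over closed points of $C$. If ${\rm ord}_y(h)$ is
even, the factor for $y$ is a square. If it is odd, the factor is a norm from a
field which splits $H$. Hence $h_1/c\in N(k(z))$, and so $h/c\in N(K)$.

Since $h(o)=1$, the function $h$ is a square in the completion $k((t))$ of $K$ at
$o$. Thus $c\in N(k((t)))$. If $N$ is anisotropic over $k$, taking leading
coefficients gives $c\in N(k)$. If $N$ is isotropic, then $N(k)=k^*$. In both
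cases we conclude that $h\in N(K)$.
\end{proof}

\begin{proposition}\label{pr-one}
If $C$ has an admissible morphism and $\deg L$ is even, then $M(1,L)$ is stably
rational over $k$.
\end{proposition}

\begin{proof}
By Lemma \ref{le-norm}(1) and Lemma \ref{le-even}, there is an $H$--bundle $\cE_0$
of rank one and determinant $L$ on $C$. It need not be semistable. Give it a
framing.

Let $m$ be large. Consider $\nu:Y\longrightarrow P$ in \eqref{e-nu} for $n=1$ and
$A=\cO(mo)$. A point of $Y$ is now a pair $(\cE,\sigma)$, where
$\sigma\in H^0(\cE(mo))$ has value $1$ at $o$, and
$\nu(\cE,\sigma)=N_\cE(\sigma)$. Let $T$ be the affine space of sections of
$\cE_0(mo)$ with value $1$ at $o$. Define
$$
Z\,:=\,Y\times_PT\,=\,
\{(\cE,\sigma,\tau)\ \mid\ N_\cE(\sigma)=N_{\cE_0}(\tau)\}\, .
$$
We examine the projections of $Z$ to $M(1,L)$ and to $T$.

Let $F$ be the function field of $M(1,L)$, and let $\cE$ be the universal bundle
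on $C_F$. Choose rational sections $\sigma_1$ of $\cE$ and $\tau_1$ of $\cE_0$,
both with value $1$ at $o$, and put
$$
h\,=\,N_\cE(\sigma_1)/N_{\cE_0}(\tau_1)\,\in\,F(C)^*\, .
$$
Then $h(o)=1$, and the divisor of $h$ is $H$--even by Lemma \ref{le-even}. Lemma
\ref{le-norm}(2), applied over $F$, gives $h=N(\gamma)$ with
$\gamma\in H_{F(C)}$. Equip $\cV=\cE\oplus(\cE_0)_F$ with the form
$$
\Phi(\sigma,\tau)\,=\,N_\cE(\sigma)-N_{\cE_0}(\tau)\, .
$$
It vanishes on the four-dimensional subspace
$$
\{(\sigma_1a,\ \tau_1\gamma a)\ \mid\ a\in H_{F(C)}\}
$$
of the generic fiber of $\cV$. This subspace extends to an isotropic subbundle
$\Lambda\subset\cV$.

The vectors $e=(1,1)$ and $e'=(-1,1)$ of $\cV_o$ are isotropic, and
$b(e,e')=-4$. So they do not both lie in $\Lambda_o$. Replacing $\Lambda$, if
necessary, by its image under the isometry
$(\sigma,\tau)\longmapsto(-\sigma,\tau)$, we may assume that $e\notin\Lambda_o$.
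The data $\cV$, $\Lambda$ and $e$ do not depend on $m$. The generic fiber of
$Z\longrightarrow M(1,L)$ is exactly the scheme in Proposition \ref{pr-iso}.
Hence, for large $m$, it has a nonempty open subset which is rational over $F$. In
particular, $Z$ is nonempty.

Now let $K=k(T)$, and let $\tau$ be the generic point of $T$. We check that the
divisor ${\rm Spec}\,B$ of $N_{\cE_0}(\tau)$ is reduced. Over $\overline k$, and
for $m$ large, $T$ surjects onto the space of first order jets of $\cE_0(mo)$ at
each point $y\neq o$. Among first order jets of $2\times 2$ matrices, those whose
determinant vanishes to order two form a subset of codimension two. As $y$ moves
on a curve, the norm of a general section has only simple zeros.

The section $\tau$ is nonzero at each point of ${\rm Spec}\,B$, for otherwise its
norm would have a double zero there. So $\tau$ provides an isotropic vector for
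$N$ over each factor of $B$. Therefore, $Q_B\simeq\PP^1_B$, and $R_{B/K}(Q_B)$ is
a rational variety over $K$.

By Lemma \ref{le-Y}, the projection $Z\longrightarrow T$ is flat, and its generic
fiber is open in $R_{B/K}(Q_B)$. Since $Z$ is nonempty, it follows that $Z$ is
integral and that $k(Z)$ is purely transcendental over $K$, hence over $k$. As $Z$
is integral, the first projection shows that $k(Z)$ is also purely transcendental
over $F$. Thus $M(1,L)$ is stably rational.
\end{proof}

Combining Proposition \ref{pr-one} with Proposition \ref{pr-rank}, we obtain:

\begin{theorem}\label{th-crit}
If $C$ has an admissible morphism, then $M(n,L)$ is stably rational over $k$ for
every $n\geq 1$ and every $L$ of even degree.
\end{theorem}

\begin{corollary}\label{cor-jac}
Assume that $C$ has an admissible morphism, and let $d$ be even. The moduli space
of framed semistable $H$--bundles of rank $n$ whose determinant has degree $d$ is
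stably birational to the Jacobian of $C$.
\end{corollary}

\begin{proof}
The point $o$ identifies ${\rm Pic}^d(C)$ with the Jacobian, and it provides a
Poincar\'e bundle. Apply Theorem \ref{th-crit} over the function field of
${\rm Pic}^d(C)$, with $L$ the generic line bundle.
\end{proof}

\begin{remark}
Let $\ell$ be a prime such that $k(\mu_\ell)$ splits $H$. If $C$ is a smooth model
of a curve $y^\ell=\varphi(x)$, then the function $x$ is admissible, because the
function field of each non-diagonal component contains a primitive $\ell$-th root
of unity. This gives examples of arbitrarily large genus over $\mathbb Q$.
\end{remark}

\section{Quaternionic bundles on a real curve}

In this section $k=\R$, and $H$ is Hamilton's algebra. By a theorem of Witt
\cite{Wi}, if a smooth projective real curve has no real points, then $-1$ is a
sum of two squares in its function field. In other words, that field splits $H$.

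\begin{lemma}\label{le-real}
If $C(\R)$ is connected, then $C$ has an admissible morphism.
\end{lemma}

\begin{proof}
Fix a non-real closed point $D$ of $C$. By Riemann--Roch, there is a function
$z_0\in\R(C)$ with a simple pole at $o$ and no poles outside $\{o,D\}$. It defines
a local diffeomorphism at $o$ from the circle $C(\R)$ to $\PP^1(\R)$. Choose a
diffeomorphism $\psi:C(\R)\longrightarrow\PP^1(\R)$ which agrees with $z_0$ near
$o$. Then $\psi-z_0$ is a smooth real-valued function on $C(\R)$.

The affine curve $C\setminus D$ contains $C(\R)$. By the Weierstrass approximation
theorem, there are regular functions $r$ on $C\setminus D$ arbitrarily close to
$\psi-z_0$ in the $C^1$ topology on $C(\R)$. The map $\pi=z_0+r$ is then
$C^1$--close to $\psi$ as a map to $\PP^1(\R)$. Near $o$, this is seen from
$1/\pi=\zeta/(1+\zeta r)$, where $\zeta=1/z_0$. So we can choose $r$ such that
$\pi$ restricts to a diffeomorphism $C(\R)\longrightarrow\PP^1(\R)$.

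All real points of $C\times_{\PP^1}C$ now lie on the diagonal. Any other component
has therefore only finitely many real points, and its normalization has none.
Witt's theorem shows that $\pi$ is admissible.
\end{proof}

From Lemma \ref{le-real} and Theorem \ref{th-crit} we deduce:

\begin{proposition}\label{pr-real}
If $C(\R)$ is connected and $\deg L$ is even, then $M(n,L)$ is stably rational
over $\R$.
\end{proposition}

For the converse, recall that the real locus of a smooth projective stably
rational real variety is nonempty and connected (see \cite[Section 1.1]{CP}).

\begin{proposition}\label{pr-converse}
If $M(n,L)$ is stably rational over $\R$, then $C(\R)$ is connected and $\deg L$
is even.
\end{proposition}

\begin{proof}
Let $D$ be a non-real closed point of $C$. Take $A=\cO(mD)$ with $m$ large, and
$L'=L\otimes A^{2n}$. By Proposition \ref{pr-rank}, the smooth variety $S(L')$ is
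stably rational. Let $\widetilde S$ be a smooth projective compactification of it
to which the morphism to $|L'|$ extends. Then $\widetilde S(\R)$ is nonempty and
connected, and $S(L')(\R)$ is dense in it.

As $Q(\R)$ is empty, the image of $S(L')(\R)$ in $|L'|(\R)$ consists of the
reduced divisors having no real point. In particular such a divisor exists. So
$\deg L$ is even, and the real line bundle defined by $L$ on $C(\R)$ is trivial.
Fix a trivialization of it.

Let $\epsilon$ be a choice of a sign on each component of $C(\R)$, taken up to a
common change of sign. Let $\Sigma_\epsilon\subset|L'|(\R)$ be the set of classes
of sections $h$ with $\epsilon h\geq 0$ on $C(\R)$. These finitely many sets are
closed. They are pairwise disjoint, since a nonzero section cannot vanish on a
whole circle. By density, their union contains the image of $\widetilde S(\R)$.
This image is connected, so it lies in just one of them.

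On the other hand, the sections of $L$ over $C\setminus D$ are dense among the
continuous sections over $C(\R)$. Thus for large $m$, and for each $\epsilon$, the
sections $h$ of $L'$ with $\epsilon h>0$ on $C(\R)$ form a nonempty open set. Some
of them have reduced divisor. Hence every $\Sigma_\epsilon$ meets the image of
$S(L')(\R)$. There is therefore only one $\epsilon$, which means that $C(\R)$ is
connected.
\end{proof}

\section{Symmetric powers of quadric surface bundles}\label{sec-sym}

Let $k$ and $H$ be arbitrary again. Let $H^0\subset H$ be the subspace of pure
quaternions, so that $x^2=-N(x)$ for $x\in H^0$. Let $f\in k[v]$ be monic and
separable of degree $2g+1\geq 3$. Take for $C$ the smooth projective model of
$$
w^2\,=\,f(v)\, ,
$$
and for $o$ its point at infinity. Define
$$
X\,=\,\{(u,x)\in{\mathbb A}^1\times H^0\ \mid\ x^2=f(u)\}\, .
$$

We use quaternionic versions of Mumford's coordinates on a hyperelliptic Jacobian
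\cite{Mu} and of Cantor's reduction \cite{Ca}. Let $V_n\subset{\mathbb A}^{4n}$ be
the reduced variety of pairs $(U,x)$ such that
\begin{itemize}
\item $U$ is a monic polynomial in $v$ of degree $n$ with scalar coefficients,

\item $x$ is a polynomial in $v$ of degree less than $n$ with coefficients in
$H^0$, and

\item $U$ divides $f-x^2$.
\end{itemize}

\begin{lemma}\label{le-V}
The variety $V_n$ is geometrically irreducible of dimension $3n$, and it is
birational to $\Sym^n(X)$.
\end{lemma}

\begin{proof}
As $V_n$ is defined by $n$ equations, each geometric component has dimension at
least $3n$. The fiber of $V_n$ over $U=\prod(v-u_i)^{e_i}$ is the product of the
sets of solutions of $x^2\equiv f$ modulo $(v-u_i)^{e_i}$. If $e_i=1$, this set is
a quadric surface. If $e_i\geq 2$, then $x(u_i)\neq 0$ because $f$ is separable.
Each further Taylor coefficient of $x$ at $u_i$ is then subject to one nontrivial
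linear equation. So every fiber has dimension $2n$, and every component dominates
the space of polynomials $U$.

When $U$ is separable and prime to $f$, the fiber is a product of smooth affine
quadrics, and hence is irreducible. So $V_n$ is geometrically irreducible of
dimension $3n$. By Lagrange interpolation, the part of $V_n$ lying over these $U$
is an open subset of $\Sym^n(X)$.
\end{proof}

In the next two proofs we use the following fact. In characteristic zero, a
morphism between integral spaces of the same dimension is birational if it is
injective on geometric points.

\begin{lemma}\label{le-red}
For $n\geq g$, the variety $V_n$ is birational to
$V_g\times{\mathbb A}^{3(n-g)}$.
\end{lemma}

\begin{proof}
Take $(U',x')\in V_g$ and $y\in H^0$, and put $x=x'+U'y$. The polynomial $f-x^2$
is monic of degree $2g+1$, and it is divisible by $U'$. With $U=(f-x^2)/U'$, we
get a point $(U,x)$ of $V_{g+1}$.

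Next let $n\geq g+2$. Take $(U',x')\in V_{n-2}$ and $y=y_0+y_1v$, where
$y_0,y_1\in H^0$ and $N(y_1)\neq 0$. Put $x=x'+U'y$. Now $f-x^2$ has degree
$2n-2$. Let $U$ be the monic scalar multiple of $(f-x^2)/U'$. Then
$(U,x)\in V_n$.

In both cases $U'$ is recovered from $(f-x^2)/U$, and then $x'$ and $y$ are
recovered by dividing $x$ by $U'$. So both morphisms are injective. By Lemma
\ref{le-V}, it follows that $V_{g+1}$ is birational to $V_g\times{\mathbb A}^3$,
and that $V_n$ is birational to $V_{n-2}\times{\mathbb A}^6$ for $n\geq g+2$. The
lemma follows by induction.
\end{proof}

\begin{lemma}\label{le-VM}
The variety $V_g$ is birational to $M(1,\cO_C)$.
\end{lemma}

\begin{proof}
Let $R=k[v,w]$ be the coordinate ring of $C\setminus o$, and take $t=v^g/w$. The
functions $t^2v$ and $t^{2g+1}w$ have value $1$ at $o$. For $\xi=(U,x)\in V_g$,
put
$$
J_\xi\,=\,U\,H[v]\,\oplus\,(w-x)\,H[v]\,\subset\,H\otimes R\, .
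$$
This is a right ideal, because
$$
Uw\,=\,(w-x)U+Ux\, ,\qquad (w-x)w\,=\,-(w-x)x+(f-x^2)\, .
$$
The quotient by $J_\xi$ is $H[v]/(U)$, which has dimension $4g$. So the
determinant of $J_\xi$, that is, the ideal of $R$ generated by the norms of its
elements, has codimension $2g$. All these norms are divisible by $U$, since
$N(w-x)=f-x^2$. As $UR$ also has codimension $2g$, the determinant is $UR$.

Extend $J_\xi$ to an $H$--bundle $\cE_\xi$ on $C$ by taking $t^{-g}$ as a
generator at $o$, and frame it by this generator. Then $U$ trivializes
$\det\cE_\xi$ compatibly with the framing, and $N_{\cE_\xi}=N/U$.

The sections of $\cE_\xi(ro)$ are the elements of $J_\xi$ with a pole of order at
most $g+r$ at $o$. The pole orders of $U$ and $w-x$ are $2g$ and $2g+1$, and their
leading coefficients are $1$. By parity, there is no cancellation between the two
summands of $J_\xi$. Hence
\begin{equation}\label{e-h0}
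H^0(\cE_\xi((g-1)o))\,=\,0\, ,\qquad H^0(\cE_\xi(go))\,=\,UH\, .
\end{equation}
A bundle of slope $g-1$ without sections is semistable. So
$\xi\longmapsto\cE_\xi$ is a morphism $V_g\longrightarrow M(1,\cO_C)$.

Consider an isomorphism of framed bundles $\cE_\xi\longrightarrow\cE_{\xi'}$ over
$\overline k$, where $\xi'=(U',x')$. By \eqref{e-h0}, it takes the section $U$ to
the section $U'$. It also preserves norms, and the norms of these sections are $U$
and $U'$. Thus $U=U'$. The isomorphism is right linear and fixes $U$, so it is the
identity on $H\otimes\overline k(C)$. Hence $J_\xi=J_{\xi'}$. The element $x-x'$
of $J_\xi$ has a pole of order at most $2g-2$, and therefore it is zero.

So the morphism is injective on geometric points. Both spaces have dimension $3g$,
and the lemma follows.
\end{proof}

\begin{theorem}\label{th-sym}
For $n\geq g$, the variety $\Sym^n(X)$ is birational to
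$M(1,\cO_C)\times{\mathbb A}^{3(n-g)}$. In particular, for the real threefold $X_p$
in \eqref{e-Xp}, the variety $\Sym^n(X_p)$ is stably rational over $\R$ for all
$n\geq g$.
\end{theorem}

\begin{proof}
The first assertion combines Lemma \ref{le-V}, Lemma \ref{le-red} and Lemma
\ref{le-VM}.

After rescaling $x$, $y$ and $z$ in \eqref{e-Xp}, we may assume that $p$ is monic.
The substitution $u\longmapsto -u$ identifies $X_p$ with $X$, for Hamilton's
algebra and $f(v)=v\,p(-v)$. This polynomial has exactly one real root, so
$C(\R)$ is connected. Now apply Proposition \ref{pr-real}.
\end{proof}

\begin{remark}
Theorem \ref{th-1} does not extend to all real closed fields. Over the real
Puiseux series in a variable $\varepsilon$, the threefold
$$
x^2+y^2+z^2\,=\,(u-1)(u^2+\varepsilon)
$$
is not stably rational \cite[Theorem 1.1]{BP}. By Lemma \ref{le-VM}, it is
birational to $M(1,\cO_C)$ for an elliptic curve $C$ whose real locus is
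semialgebraically connected. The step which fails over that field is the
Weierstrass approximation in Lemma \ref{le-real}.
\end{remark}

\end{document}
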